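# Convergence of structure preserving finite volume schemes for semiconductor devices with arbitrary doping and arbitrarily small Debye length

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns implicit finite volume schemes for the van Roosbroeck system on meshes that need not resolve the Debye length. We study two schemes: a nonlinear hybrid scheme on general polytopal meshes, which handles the nonsymmetric tensors created by a magnetic field, and the Scharfetter–Gummel scheme. The doping profile is any bounded function and the applied voltage is arbitrary. Let the mesh size and the time step tend to zero and the Debye length tend to some $\lambda\ge0$, with no relation between the three. We prove that the densities converge strongly, along subsequences, to a weak solution of the drift-diffusion system if $\lambda>0$, and of the quasi-neutral system if $\lambda=0$. At abrupt p-n junctions, which the meshes need not fit, the quasi-neutral limit obeys Shockley's junction law, and it coincides with the regular solution whenever there is one. The proofs use no discrete maximum principle and no $L^\infty$ bound.

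## 1 Introduction

In a semiconductor device the scaled Debye length is very small, and the doping profile jumps and changes sign. The densities then have thin layers at the junctions, which a practical mesh often does not resolve. Our purpose is to prove that structure preserving finite volume schemes still compute the correct densities and currents.

Let $\Omega\subset\mathbb R^d$, $d\in\{1,2,3\}$, be a bounded connected Lipschitz polytope, and let $T>0$. We consider the electron density $N$, the hole density $P$ and the electrostatic potential $\phi$. With Boltzmann statistics, the quasi-Fermi potentials are $u=\log N-\phi$ and $v=\log P+\phi$, and the system reads

$$
\left\{\begin{aligned}
\partial_tN-\operatorname{div}(N\Lambda_N\nabla u)&=-R(N,P),\\
\partial_tP-\operatorname{div}(P\Lambda_P\nabla v)&=-R(N,P),\\
-\lambda^2\operatorname{div}(\Lambda_\phi\nabla\phi)&=C+P-N,\\
(u,v,\phi)&=(u^D,v^D,\phi^D)\quad\text{on }\Gamma^D,\\
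(N,P)(0)&=(N^{in},P^{in}),
\end{aligned}\right.\tag{1.1}
$$

with zero normal fluxes on $\partial\Omega\setminus\Gamma^D$. Here $\lambda\in[0,1]$ is the Debye length. We make the following assumptions.

1. The contacts $\Gamma^D\ne\emptyset$ form a relatively open subset of $\partial\Omega$ with Lipschitz boundary. The space $\mathcal C^\infty_D$ of smooth functions vanishing near $\overline{\Gamma^D}$ is then dense in the spaces $W^{1,1}_D$ and $H^1_D$ of functions with zero trace on $\Gamma^D$.
2. The tensors $\Lambda_N,\Lambda_P,\Lambda_\phi$ are measurable, bounded and uniformly elliptic on $\Omega$. Only $\Lambda_\phi$ is assumed symmetric, so a magnetic field of any strength is allowed [10].
3. The doping profile $C$ belongs to $L^\infty(\Omega)$.
4. $R=r(N,P)(NP-1)$, where $r$ is locally Lipschitz and $0\le r\le r_0/(1+N+P)$. This covers the Shockley–Read–Hall rate and $R=0$.
5. $u^D,v^D\in\mathcal C^2(\mathbb R^d)$ and $\phi^D$ is Lipschitz. We set $N^D=e^{u^D+\phi^D}$ and $P^D=e^{v^D-\phi^D}$. The boundary data need be neither neutral nor compatible with thermal equilibrium.
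6. $N^{in}$ and $P^{in}$ are bounded above and away from zero, and $N^{in}-P^{in}=C$.

For $\lambda=0$ one obtains the quasi-neutral system. It consists of the two continuity equations for $(u,v)$, closed by

$$N-P=C,\qquad NP=e^{u+v}.\tag{1.2}$$

Where $C$ jumps, so do $N$, $P$ and $\phi$, and only $u$ and $v$ remain continuous. At a p-n junction, this continuity is Shockley's junction law [19]; see [16] for the formal asymptotics. Among the rigorous results on the limit $\lambda\to0$ in (1.1), let us mention [14] for zero doping, [11] for regular doping, and [20] for smooth sign-changing doping.

On the numerical side, the reference method is the two-point scheme of Scharfetter and Gummel [18]. For fixed $\lambda>0$, the convergence of two-point schemes is known; see [5], and [15] for a recent proof based on entropy estimates. For $\lambda\to0$, the closest work is that of Bessemoulin-Chatard, Chainais-Hillairet and Vignal [2]. They show that the implicit Scharfetter–Gummel scheme is asymptotic preserving when $C=0$, $R=0$ and the mobilities are equal constants. For piecewise constant doping they give numerical evidence. Their analysis rests on a maximum principle and on uniform $H^1$ bounds for $N$, $P$ and $\phi$. Such $H^1$ bounds are false as soon as there is an abrupt junction.

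Two-point schemes do not handle anisotropic tensors or general meshes. For these, Moatti [17] introduced a nonlinear hybrid finite volume (HFV) scheme, building on [3, 4, 7]. He proved the existence of positive solutions and their decay to equilibrium, with mesh-dependent constants, for boundary data at thermal equilibrium. Convergence under mesh refinement is not addressed there, and applied voltages are left for future work.

Our main result, Theorem 2, is the convergence of the Scharfetter–Gummel scheme and of a mass-lumped version of Moatti's scheme in every joint limit $(h,\Delta t,\lambda)\to(0,0,\lambda_\infty)$ with $\lambda_\infty\ge0$. Theorem 3 identifies the limit at abrupt junctions. To our knowledge, this is the first proof that a scheme for (1.1) is asymptotic preserving for a device containing a p-n junction.

The proof has three main ingredients.

- None of $N,P,\phi,u,v$ has a known uniform gradient bound, but the complex functions $\sqrt{NP}\,e^{\mathrm i\kappa u}$ have one. They give compactness and identify the currents.
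- Strong neutrality follows by testing the Poisson equation with a logarithmic average of truncations. This needs no monotonicity of the scheme.
- A weak form of Hopf's lemma excludes vacuum on the junctions.

Section 2 presents the schemes and the theorems. Section 3 studies sequences of discrete states at a fixed time, and Section 4 treats the transient schemes. Section 5 deals with abrupt junctions. Two technical lemmas are proved in the appendices.

## 2 Discrete setting and schemes

### 2.1 Meshes and discrete unknowns

We start from a polytopal mesh compatible with $\Gamma^D$. Each cell $K$ has diameter $h_K\le h$ and a set of faces $\mathcal E_K$, and is strictly star-shaped with respect to a point $x_K$. For $\sigma\in\mathcal E_K$, let $\nu_{K\sigma}$ be the outer normal, $d_{K\sigma}$ the distance from $x_K$ to the hyperplane of $\sigma$, and $\Delta_{K\sigma}$ the pyramid with base $\sigma$ and apex $x_K$.

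Both methods use the following objects:

- *nodes* $i$, located at points $x_i$, among which are the Dirichlet nodes;
- a partition of $\Omega$ into *control volumes* $\omega_i$;
- a second partition into *blocks* $Q$.

Each block has a length $h_Q$ and a set of nodes $\mathcal I_Q$, one of which is distinguished and written $0$. We call $0$ and any other $j\in\mathcal I_Q$ *neighbours*.

**Hybrid discretisation.** As in [17], we assume $h_K\le\theta d_{K\sigma}$ and $h_K^{d-1}\le\theta|\sigma|$. The nodes are the cells and the faces, the latter located at their barycentres $x_\sigma\in\sigma$. We set $\omega_K=x_K+\frac12(K-x_K)$, and $\omega_\sigma$ is the remaining part of the pyramids with base $\sigma$.

The blocks are the cells, with $\mathcal I_K=\{K\}\cup\mathcal E_K$, distinguished node $K$ and length $h_K$. Given $\gamma>0$, the gradient of [7] is defined on $\Delta_{K\sigma}$ by

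$$\nabla_{\mathcal D}\psi=G_K\psi+\frac\gamma{d_{K\sigma}}\big(\psi_\sigma-\psi_K-G_K\psi\cdot(x_\sigma-x_K)\big)\nu_{K\sigma},\qquad G_K\psi=\frac1{|K|}\sum_{\sigma\in\mathcal E_K}|\sigma|\psi_\sigma\nu_{K\sigma}.$$

We set $a_Q^\Lambda(\psi,\xi)=\int_Q\Lambda\nabla_{\mathcal D}\psi\cdot\nabla_{\mathcal D}\xi$.

**Two-point discretisation.** Here the three tensors are scalar, and $x_L-x_K$ is orthogonal to each interface $\sigma=K|L$. The nodes are the cells, with $\omega_K=K$, and the Dirichlet faces, with $\omega_\sigma=\emptyset$. A Dirichlet node is located at the orthogonal projection of $x_K$, assumed to lie in $\bar\sigma$.

The block of a face $\sigma$ is the union of the pyramids with base $\sigma$. If $\sigma$ is an interface or a Dirichlet face, this block has two nodes $0,j$. We put $h_Q=|x_j-x_0|$ and $\nu=(x_j-x_0)/h_Q$, assume $h_Q\le\theta d_{K\sigma}$, and define

$$\nabla_{\mathcal D}\psi=d\,\frac{\psi_j-\psi_0}{h_Q}\,\nu,\qquad a_Q^\Lambda(\psi,\xi)=\frac1d\int_Q\Lambda\nabla_{\mathcal D}\psi\cdot\nabla_{\mathcal D}\xi .$$

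This is the usual two-point form, written with the gradient of [5]. The block of a Neumann face has a single node, and $\nabla_{\mathcal D}\psi=0$ on it.

**Notation.** A nodal vector $\psi$ is identified with the function equal to $\psi_i$ on $\omega_i$, and nonlinear functions act on it componentwise. The space $V_0$ consists of the vectors vanishing at the Dirichlet nodes. The interpolant of a continuous function is $I\xi=(\xi(x_i))_i$. We define a function $[\psi]$ by

$$[\psi]=h_Q^{-1}\max_{j\in\mathcal I_Q}|\psi_j-\psi_0|\quad\text{on }Q,$$

with $[\psi]=0$ on blocks with a single node. We write $a_Q^N,a_Q^P,a_Q^\phi$ for the forms of the three tensors, and $a^\phi=\sum_Qa_Q^\phi$. Unless otherwise stated, the constants in $\lesssim$ may depend on the data, $T$, $\theta$ and $\gamma$, but not on $h$, $\Delta t$ or $\lambda$.

### 2.2 Basic properties

The number of nodes of a block is bounded, and each block is covered by the control volumes of its nodes. Moreover,

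$$\sum_{Q:\,i\in\mathcal I_Q}|Q|\lesssim|\omega_i|\quad\text{for every non-Dirichlet node }i,\tag{2.1}$$

$$|\nabla_{\mathcal D}\psi|\lesssim[\psi],\qquad|a_Q^\Lambda(\psi,\xi)|\lesssim|Q|[\psi][\xi],\qquad a_Q^\Lambda(\psi,\psi)\gtrsim|Q|[\psi]^2,\tag{2.2}$$

$$a_Q^\Lambda(\psi,I\xi)=\int_Q\Lambda\nabla_{\mathcal D}\psi\cdot\nabla\xi+O\big(h\|\xi\|_{\mathcal C^2}|Q|[\psi]\big).\tag{2.3}$$

In the two-point case these follow directly from the definitions. In the hybrid case, (2.1) holds because $|\Delta_{K\sigma}|\gtrsim|K|$. Then (2.2) is the standard norm equivalence [6, Lemma 13.11], and (2.3) follows from the exactness of $\nabla_{\mathcal D}$ on affine functions.

**Lemma 1 (Compactness).** *Let $h_k\to0$. Let $\psi_k$ be real or complex vectors with $\psi_k-I\psi^D\in V_0$, where $\psi^D$ is Lipschitz. If $[\psi_k]$ is bounded in $L^1$ and equi-integrable, then along a subsequence $\psi_k\to\psi$ and $\nabla_{\mathcal D}\psi_k\rightharpoonup\nabla\psi$ in $L^1(\Omega)$, with $\psi\in\psi^D+W^{1,1}_D$.*

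*Proof.* For a vector $\psi$, let $\psi_{\mathcal M}=\psi_K$ on each cell $K$. On a boundary face, let $\psi_\partial$ be the face value if the face is a node, and the adjacent cell value otherwise.

The total variation of $\psi_{\mathcal M}$ and the norm $\|\psi_{\mathcal M}-\psi_\partial\|_{L^1(\partial\Omega)}$ are $\lesssim\|[\psi]\|_1$. Also $\|\psi-\psi_{\mathcal M}\|_1\lesssim h\|[\psi]\|_1$. The Poincaré inequality and compactness in $BV$ give the convergence of $\psi_k$. The gradients are weakly compact by the Dunford–Pettis theorem.

The integral of $\nabla_{\mathcal D}\psi$ over a block equals $\sum_\sigma|\sigma|(\psi_\sigma-\psi_K)\nu_{K\sigma}$ in the hybrid case, and $|\sigma|(\psi_j-\psi_0)\nu$ in the two-point case. For a $\mathcal C^1$ vector field $Y$, the divergence theorem on each cell therefore gives

$$\int_\Omega\psi_{\mathcal M}\operatorname{div}Y+\int_\Omega\nabla_{\mathcal D}\psi\cdot Y-\int_{\partial\Omega}\psi_\partial\,Y\cdot\nu=O(h\|[\psi]\|_1).$$

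Passing to the limit identifies both the gradient and the trace on $\Gamma^D$. ∎

### 2.3 Description of the schemes and main theorems

Let $L(x,y)=\int_0^1x^sy^{1-s}ds$ be the logarithmic mean. For $N=e^{u+\phi}$, define the mobility of a block by

$$m_Q(u,\phi)=\frac1{|\mathcal E_K|}\sum_{\sigma\in\mathcal E_K}m(N_K,N_\sigma)\quad\text{(hybrid)},\qquad m_Q(u,\phi)=\frac{L(e^{u_0},e^{u_j})}{L(e^{-\phi_0},e^{-\phi_j})}\quad\text{(two-point)},$$

and by $m_Q=N_0$ on blocks with a single node.

The first formula is that of [17], where $m$ is any continuous function with $L\le m\le\max$. The second gives the Scharfetter–Gummel flux: with $\mathsf B(x)=x/(e^x-1)$,

$$m_Q(u,\phi)\,(u_j-u_0)=\mathsf B(\phi_j-\phi_0)N_j-\mathsf B(\phi_0-\phi_j)N_0 .$$

In both cases, for neighbours $i,j$ in $Q$,

$$\min_{\mathcal I_Q}N\le m_Q\le\max_{\mathcal I_Q}N,\qquad m_Q\gtrsim e^{\min(\phi_i,\phi_j)}L(e^{u_i},e^{u_j}).\tag{2.4}$$

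Indeed, $L$ is monotone and homogeneous, and the two-point mobility is a weighted average of the numbers $N_0^sN_j^{1-s}$.

A *state* is a triple $(u,v,\phi)\in(Iu^D,Iv^D,I\phi^D)+V_0^3$ whose densities $N=e^{u+\phi}$ and $P=e^{v-\phi}$ satisfy

$$\lambda^2a^\phi(\phi,\xi)=\int_\Omega(C+P-N)\xi\qquad\forall\xi\in V_0.\tag{2.5}$$

To a state we attach the blockwise constant mobilities $m^N=m_Q(u,\phi)$ and $m^P=m_Q(v,-\phi)$, and the functions

$$A=\sqrt{m^N}\,\nabla_{\mathcal D}u,\quad B=\sqrt{m^P}\,\nabla_{\mathcal D}v,\quad\alpha=\sqrt{m^N}\,[u],\quad\beta=\sqrt{m^P}\,[v].$$

By (2.2), $\|\alpha\|_2\simeq\|A\|_2$ and $\|\beta\|_2\simeq\|B\|_2$. By (2.4), neighbours satisfy

$$4e^{\min(\phi_i,\phi_j)}\big(e^{u_i/2}-e^{u_j/2}\big)^2\le e^{\min(\phi_i,\phi_j)}(e^{u_i}-e^{u_j})(u_i-u_j)\lesssim h_Q^2\alpha^2.\tag{2.6}$$

The same holds with $(v,-\phi,\beta)$ in place of $(u,\phi,\alpha)$.

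Let $\Delta t=T/n_T$. The scheme asks for states $(u^n,v^n,\phi^n)$, $1\le n\le n_T$, such that for all $\xi\in V_0$,

$$
\begin{aligned}
\int_\Omega\Big(\frac{N^n-N^{n-1}}{\Delta t}+R(N^n,P^n)\Big)\xi+\sum_Qm_Q(u^n,\phi^n)\,a_Q^N(u^n,\xi)&=0,\\
\int_\Omega\Big(\frac{P^n-P^{n-1}}{\Delta t}+R(N^n,P^n)\Big)\xi+\sum_Qm_Q(v^n,-\phi^n)\,a_Q^P(v^n,\xi)&=0.
\end{aligned}\tag{2.7}
$$

At non-Dirichlet nodes, $N^0_i$ and $P^0_i$ are the averages of $N^{in}$ and $P^{in}$ over $\omega_i$. At Dirichlet nodes they take the boundary values. The right-hand side of (2.5) then vanishes, and we complete the initial state by requiring $a^\phi(\phi^0,\cdot)=0$ on $V_0$. A solution is regarded as a function of time, equal to the $n$-th state on $((n-1)\Delta t,n\Delta t]$.

**Remark 1 (Comparison with [17]).** The hybrid fluxes are those of [17]. Apart from the quadrature of the boundary data, the only change is that part of the volume of each cell is given to its faces, as is done with vertices in [3]. The entropy then controls the face densities. Stencil and static condensation are unaffected.

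With $H(x|y)=x\log(x/y)-x+y$, the entropy of a state is

$$\mathbb E=\int_\Omega\big(H(N|IN^D)+H(P|IP^D)\big)+\frac{\lambda^2}2a^\phi(\phi-I\phi^D,\phi-I\phi^D).$$

**Theorem 1 (Existence and stability).** *For every mesh, every $\Delta t$ and every $\lambda\in[0,1]$, the scheme has a solution. Every solution satisfies*

$$\max_n\mathbb E^n+\int_0^T\big(\|A\|_2^2+\|B\|_2^2\big)\,dt\lesssim1.\tag{2.8}$$

We now define the limit problems. A *weak solution* of (1.1) is a quadruple $(N,P,A,B)$ with the following properties. The densities $N,P\ge0$ are weakly continuous from $[0,T]$ to $L^1(\Omega)$, and $A,B\in L^2((0,T)\times\Omega)^d$. For all $t$ and all $\xi\in\mathcal C^\infty_D$,

$$\int_\Omega(N(t)-N^{in})\xi+\int_0^t\!\!\int_\Omega\big(\sqrt N\Lambda_NA\cdot\nabla\xi+R\xi\big)=0,\tag{2.9}$$

and likewise for $(P,\Lambda_P,B)$. Finally, for almost every $t$, the following constitutive relations hold.

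**$(S_\lambda)$, for $\lambda>0$.** We have $\sqrt N\in\sqrt{N^D}+W^{1,1}_D$ and $\sqrt P\in\sqrt{P^D}+W^{1,1}_D$. There is $\phi\in\phi^D+H^1_D$ solving the Poisson equation against $\mathcal C^\infty_D$, and

$$A=2\nabla\sqrt N-\sqrt N\nabla\phi\ \text{ on }\{N>0\},\qquad B=2\nabla\sqrt P+\sqrt P\nabla\phi\ \text{ on }\{P>0\}.$$

**$(S_0)$, for $\lambda=0$.** We have $N-P=C$. The function $z=\sqrt{NP}$ lies in $e^{(u^D+v^D)/2}+W^{1,1}_D$, and

$$2\nabla z=\sqrt P\,A+\sqrt N\,B\quad\text{on }\{z>0\}.\tag{2.10}$$

Moreover, Kirchhoff's voltage law

$$\int_\Omega Y\cdot\big(A/\sqrt N-\nabla u^D\big)=0\tag{2.11}$$

holds for every $Y\in L^2(\Omega)^d$ that is orthogonal to $\nabla H^1_D$ and vanishes outside $\{\delta\le z\le1/\delta\}$ for some $\delta>0$.

The first formulation is the usual one for solutions of finite entropy, as in [13]. In the second, suppose $z$ is bounded above and away from zero. Then (2.10) and (2.11) say exactly that $A=\sqrt N\nabla u$ and $B=\sqrt P\nabla v$, with $u\in u^D+H^1_D$, $v\in v^D+H^1_D$ and (1.2).

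**Theorem 2 (Convergence).** *Consider any sequence of solutions of either scheme, with $\theta$ and $\gamma$ fixed, such that $h_k\to0$, $\Delta t_k\to0$ and $\lambda_k\to\lambda\in[0,1]$. Along a subsequence,*

$$(N_k,P_k)\to(N,P)\ \text{ in }L^1((0,T)\times\Omega),\qquad(A_k,B_k)\rightharpoonup(A,B)\ \text{ in }L^2((0,T)\times\Omega),$$

*where $(N,P,A,B)$ is a weak solution of (1.1) with Debye length $\lambda$. The currents $m_k^N\Lambda_N\nabla_{\mathcal D}u_k$ and $m_k^P\Lambda_P\nabla_{\mathcal D}v_k$ converge weakly in $L^1$ to $\sqrt N\Lambda_NA$ and $\sqrt P\Lambda_PB$.*

For a merely measurable $C$, condition $(S_0)$ does not constrain the majority current on the vacuum set $\{z=0\}$. The next theorem removes this indeterminacy for the usual doping profiles.

We call the device *abrupt* if $\Omega$ is partitioned into finitely many Lipschitz domains $\Omega_l$, on each of which $C$ is Lipschitz and bounded away from zero. A region is of n-type if $C>0$ and of p-type if $C<0$. We assume that almost every point of an interface $\Sigma_{ll'}=\partial\Omega_l\cap\partial\Omega_{l'}$ has a neighbourhood meeting neither a third region nor $\partial\Omega$. Regions without a contact are allowed, and the meshes need not fit the interfaces.

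**Theorem 3 (Junctions).** *Let $(N,P,A,B)$ be a limit given by Theorem 2 with $\lambda=0$.*

*(i) If $C$ is locally Lipschitz and does not vanish in an open set $O\subset\Omega$, then $NP>0$ almost everywhere in $(0,T)\times O$.*

*(ii) Suppose the device is abrupt. For almost every $t$ there are functions $u,v$, belonging to $H^1_{loc}$ of each region, such that*

$$NP=e^{u+v},\qquad A=\sqrt N\nabla u,\qquad B=\sqrt P\nabla v.$$

*The majority potential, namely $u$ in n-type regions and $v$ in p-type regions, belongs to $H^1(\Omega_l)$. It takes its Dirichlet values and does not jump between regions of the same type. Almost everywhere on each p-n junction, the traces satisfy Shockley's law*

$$z^2=\exp\big(u|_{\text{n side}}+v|_{\text{p side}}\big).\tag{2.12}$$

*(iii) Suppose in addition that there is a weak solution $(\bar N,\bar P,\sqrt{\bar N}\nabla\bar u,\sqrt{\bar P}\nabla\bar v)$ for $\lambda=0$, where $\bar N\bar P=e^{\bar u+\bar v}$ and $\bar u,\bar v$ are Lipschitz in $(t,x)$ and equal to $u^D,v^D$ on $\Gamma^D$. Then $(N,P)=(\bar N,\bar P)$. In particular, the whole sequence of densities converges.*

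**Remark 2 (Uniformity in $\lambda$).** Suppose that, for each $\lambda\in[0,1]$, all the limits in Theorem 2 have the same densities $(N^\lambda,P^\lambda)$. Then the $L^1$ error tends to zero uniformly in $\lambda$. Indeed, if $\lambda_k\to\lambda$, the discrete densities tend to $(N^\lambda,P^\lambda)$. So does $(N^{\lambda_k},P^{\lambda_k})$, since it lies within $1/k$ of a sufficiently fine discrete solution with Debye length $\lambda_k$.

## 3 Analysis at a fixed time

In this section $h_k\to0$ and $\lambda_k\to\lambda$. We consider states with bounded entropy such that

$$(N_k,P_k)\rightharpoonup(N,P)\ \text{ in }L^1(\Omega),\qquad(A_k,B_k)\rightharpoonup(A,B)\ \text{ in }L^2(\Omega).$$

**Proposition 1.** *In $L^1(\Omega)$, both $N_k$ and $m_k^N$ converge strongly to $N$, and both $P_k$ and $m_k^P$ converge strongly to $P$. The limit satisfies $(S_\lambda)$.*

*If $\lambda=0$, then for each $\kappa\in\{0,1,\frac12,\frac13,\dots\}$ there is $\Psi_\kappa\in W^{1,1}(\Omega;\mathbb C)$ such that $|\Psi_\kappa|=z$, $\Psi_\kappa=ze^{\mathrm i\kappa u^D}$ on $\Gamma^D$, and*

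$$\nabla\Psi_\kappa=\Psi_\kappa\Big(\big(\tfrac12+\mathrm i\kappa\big)\frac A{\sqrt N}+\frac12\frac B{\sqrt P}\Big)\quad\text{on }\{z>0\}.\tag{3.1}$$

Since the weak limits are fixed, we may extract subsequences freely in the proof.

### 3.1 Preliminary estimates

Let $N_k^*$ and $P_k^*$ be the maxima of the nodal densities on each block. The entropy bound and (2.1) show that $N_k,P_k,N_k^*,P_k^*$ are bounded in $L\log L$, hence equi-integrable. The entropy also bounds $\lambda_k\|[\phi_k]\|_2$.

We shall use the implication

$$N_k\to N\text{ in }L^1\quad\Longrightarrow\quad\sum_Q\int_Q\max_{i\in\mathcal I_Q}|N_{k,i}-N|\to0.\tag{3.2}$$

For smooth $\xi$, (2.1) bounds this sum by a multiple of $\|N_k-I\xi\|_1+\|\xi-N\|_1+O_\xi(h_k)$. Letting $k\to\infty$ and then $\xi\to N$ proves (3.2). By (2.4), it gives $m_k^N\to N$ in $L^1$. The same holds for the holes.

Finally, Taylor's formula and (2.2) give, for a complex vector $g$ and on each block,

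$$|\nabla_{\mathcal D}e^g-e^{g_0}\nabla_{\mathcal D}g|\lesssim h\,[g]^2\max_{\mathcal I_Q}|e^g|.\tag{3.3}$$

### 3.2 Positive Debye length

Let $\lambda>0$. Then $[\phi_k]$ is bounded in $L^2$. By Lemma 1 and (2.3), $\nabla_{\mathcal D}\phi_k\rightharpoonup\nabla\phi$ in $L^2$, where $\phi\in\phi^D+H^1_D$ solves the Poisson equation. This determines $\phi$ from $(N,P)$.

For neighbours with $\phi_i\le\phi_j$,

$$\sqrt{N_j}-\sqrt{N_i}=e^{\phi_i/2}\big(e^{u_j/2}-e^{u_i/2}\big)+\sqrt{N_j}\big(1-e^{(\phi_i-\phi_j)/2}\big).$$

Hence (2.6) gives $[\sqrt{N_k}]\lesssim\alpha_k+\sqrt{N_k^*}\,[\phi_k]$, which is equi-integrable. By Lemma 1, $N_k$ converges in measure, and therefore in $L^1$.

On $\{N>0\}$, the function $[u_k]=\alpha_k/\sqrt{m_k^N}$ is bounded in measure. By (3.2) and (3.3), the equi-integrable sequence

$$2\nabla_{\mathcal D}\sqrt{N_k}-A_k-\sqrt N\,\nabla_{\mathcal D}\phi_k$$

tends to zero in measure on that set. Its weak limit thus vanishes there. The holes are treated in the same way, and $(S_\lambda)$ follows.

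### 3.3 Vanishing Debye length

Let $\lambda=0$ and $\rho_k=C+P_k-N_k$. Testing (2.5) with $I\xi$ for $\xi\in\mathcal C_c^\infty(\Omega)$ shows that $\rho_k\rightharpoonup0$ in $L^1$. Thus $N-P=C$.

**Step 1: compact quantities.** Set $\Psi_{\kappa,k}=UV$, where $U=e^{(1/2+\mathrm i\kappa)u_k}$ and $V=e^{v_k/2}$. For neighbours with $\phi_i\le\phi_j$, write

$$U_jV_j-U_iV_i=(U_j-U_i)V_i+U_j(V_j-V_i).$$

Here $V_i=\sqrt{P_i}\,e^{\phi_i/2}$, $|U_j|=\sqrt{N_j}\,e^{-\phi_j/2}$ and $|U_j-U_i|\lesssim|e^{u_j/2}-e^{u_i/2}|$. Applying (2.6) to both species gives

$$[\Psi_{\kappa,k}]\lesssim\sqrt{P_k^*}\,\alpha_k+\sqrt{N_k^*}\,\beta_k.\tag{3.4}$$

The electric field does not appear in this bound, and the right-hand side is equi-integrable. Lemma 1 provides limits $\Psi_\kappa$ with the required boundary values. In particular, $z_k=\sqrt{N_kP_k}=\Psi_{0,k}$ converges in $L^1$.

**Step 2: a test function for the Poisson equation.** Averaging over truncation levels is inspired by the $L^\infty$-truncation method [9]. Let $M>1$ and $T_s(x)=\max(-s,\min(x,s))$. Define

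$$F(x)=\int_1^MT_s(x)\frac{ds}s,\qquad f=F\circ\log.$$

The function $F$ is nondecreasing, Lipschitz, bounded by $M$ and constant on $(-\infty,-M]$. For $|x|<M$, we have $F'(x)=\log\big(M/\max(1,|x|)\big)$.

We claim that every state satisfies

$$a_Q^\phi(\phi,f(N))\ge-c|Q|[\phi]^2-c_M|Q|[\phi]\alpha,\tag{3.5}$$

with $c$ independent of $M$.

If $h_Q[\phi]\ge M$, then $[f(N)]\le2[\phi]$, and (2.2) gives the claim. Assume therefore that $h_Q[\phi]<M$, and let $g=u_0+\phi$ on $\mathcal I_Q$.

We first compare $f(N)$ with $F(g)$. The values $f(N_j)=F(u_j+\phi_j)$ and $F(g_j)$ coincide unless $\max(u_0,u_j)+\phi_j>-M$. In that case $\max(u_0,u_j)+\min(\phi_0,\phi_j)>-2M$, and (2.6) yields

$$\min(1,|u_j-u_0|)\lesssim e^Mh_Q\alpha .$$

Consequently $[f(N)-F(g)]\le c_M\alpha$.

Next we estimate $a_Q^\phi(\phi,F(g))$. If neither $s$ nor $-s$ lies in $(\min g,\max g)$, then $T_s(g)$ is either constant or equal to $g$, so $a_Q^\phi(\phi,T_s(g))\ge0$. The remaining values of $s$ form a set of length at most $2h_Q[\phi]$, and for them

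$$|a_Q^\phi(\phi,T_s(g))|\lesssim|Q|[\phi]\,s/h_Q .$$

Integrating against $ds/s$ gives $a_Q^\phi(\phi,F(g))\ge-c|Q|[\phi]^2$. This proves (3.5). The same estimate holds for $a_Q^\phi(-\phi,f(P))$, with $\beta$ in place of $\alpha$.

Now test (2.5) with $f(N_k)-f(P_k)-I\big(f(N^D)-f(P^D)\big)$. The terms containing the interpolant tend to zero, and so do the terms containing $c_M$. Since $\lambda_k\|[\phi_k]\|_2$ is bounded,

$$\liminf_k\int_\Omega\rho_k\big(f(N_k)-f(P_k)\big)\ge-c',\tag{3.6}$$

with $c'$ independent of $M$.

**Step 3: strong neutrality.** Define positive functions $\hat N_k,\hat P_k$ by $\hat N_k-\hat P_k=C$ and $\hat N_k\hat P_k=z_k^2$. By Step 1 they converge in measure. Since $f$ is bounded and continuous on $[0,\infty)$ and $\rho_k\rightharpoonup0$ in $L^1$,

$$\int_\Omega\rho_k\big(f(\hat N_k)-f(\hat P_k)\big)\to0 .$$

The pairs $(N_k,P_k)$ and $(\hat N_k,\hat P_k)$ have the same product. Thus $\hat N_k-N_k$ and $P_k-\hat P_k$ have the same sign, and their sum is $\rho_k$. Subtracting from (3.6), we obtain

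$$\limsup_k\int_\Omega|\rho_k|\big(|f(N_k)-f(\hat N_k)|+|f(P_k)-f(\hat P_k)|\big)\le c'.$$

Fix $\delta>0$ and consider the set $\{|\rho_k|\ge\delta,\ N_k+P_k\le1/\delta\}$. On it, one of $|N_k-\hat N_k|$ and $|P_k-\hat P_k|$ is at least $\delta/2$, and all four densities are at most $1/\delta+\|C\|_\infty$. By the formula for $F'$, the integrand is at least $c_\delta\log M$ on this set once $M$ is large.

Since $M$ is arbitrary, the measure of this set tends to zero. Hence $\rho_k\to0$ in measure. It follows that $N_k$ and $P_k$ converge in measure, and so in $L^1$. In particular $|\Psi_\kappa|=\Psi_0=z$.

**Step 4: identification of the gradients.** On $\{z>0\}$, the mobilities converge in measure to positive limits, so $[u_k]$ and $[v_k]$ are bounded in measure. The value of $\Psi_{\kappa,k}$ at the distinguished node of each block converges to $\Psi_\kappa$ in $L^1$, by (3.4). By (3.3), the equi-integrable sequence

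$$\nabla_{\mathcal D}\Psi_{\kappa,k}-\Psi_\kappa\Big(\big(\tfrac12+\mathrm i\kappa\big)\frac{A_k}{\sqrt N}+\frac12\frac{B_k}{\sqrt P}\Big)$$

tends to zero in measure on $\{z>0\}$. This proves (3.1). The case $\kappa=0$ is (2.10).

**Step 5: Kirchhoff's law.** Let $Y$ and $\delta$ be as in (2.11), and put $X=A/\sqrt N-\nabla u^D$. Choose $\zeta\in\mathcal C_c^\infty(0,\infty)$ equal to $1$ near $[\delta,1/\delta]$ and on the Dirichlet values of $z$. Set

$$g_\kappa=\zeta(z)\,z^{-1}\Psi_\kappa\,e^{-\mathrm i\kappa u^D}.$$

Where $z\in\operatorname{supp}\zeta$, both $N$ and $P$ are bounded above and away from zero, because $N-P=C$. So $g_\kappa$ is bounded in $H^1\cap L^\infty$, and $g_\kappa=1$ on $\Gamma^D$. On $\{\delta\le z\le1/\delta\}$ we have $|g_\kappa|=1$ and $\nabla g_\kappa=\mathrm i\kappa g_\kappa X$.

Along a sequence $\kappa\to0$, $g_\kappa$ converges to some $g$ weakly in $H^1$ and almost everywhere. On $\{\delta\le z\le1/\delta\}$, this limit satisfies $|g|=1$ and $\nabla g=0$. Since $\overline gg_\kappa-1\in H^1_D$,

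$$0=\frac1{\mathrm i\kappa}\int_\Omega Y\cdot\nabla(\overline gg_\kappa)=\int_\Omega\overline gg_\kappa\,Y\cdot X\longrightarrow\int_\Omega Y\cdot X.$$

This proves (2.11) and completes the proof of Proposition 1. ∎

## 4 Analysis of the transient schemes

### 4.1 Discrete entropy structure

Consider two states, the second marked with primes. By convexity, and by (2.5) tested with $\phi-I\phi^D$,

$$\mathbb E-\mathbb E'\le\int_\Omega(N-N')(u-Iu^D)+\int_\Omega(P-P')(v-Iv^D).\tag{4.1}$$

This is the argument of [17, Lemma 1]. Define

$$\mathbb D=\sum_Q\big(m^Na_Q^N(u,u-Iu^D)+m^Pa_Q^P(v,v-Iv^D)\big)+\int_\Omega R\,\big(\log(NP)-Iu^D-Iv^D\big).$$

Testing (2.7) with $u^n-Iu^D$ and $v^n-Iv^D$ gives

$$\mathbb E^n-\mathbb E^{n-1}+\Delta t\,\mathbb D^n\le0.\tag{4.2}$$

We have $R\log(NP)\ge0$ and $|R|\lesssim1+N+P$. By (2.1) and (2.4), $\int(m^N+m^P)\lesssim\int(1+N+P)$. Young's inequality and the superlinear growth of $H$ then give

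$$\mathbb D\ge c_1\big(\|\alpha\|_2^2+\|\beta\|_2^2\big)-\frac{\mathbb E}{2T}-c_2.\tag{4.3}$$

The electrostatic part of $\mathbb E^0$ is $O(\lambda^2)$, so $\mathbb E^0\lesssim1$. Summing (4.2) and absorbing $\frac12\max_n\mathbb E^n$ proves (2.8).

### 4.2 Existence of solutions

We adapt the argument of [4, 17]. Given $\mathbf w=(u-Iu^D,v-Iv^D)\in V_0^2$, minimise

$$\frac{\lambda^2}2a^\phi(\phi,\phi)+\int_\Omega\big(e^{u+\phi}+e^{v-\phi}-C\phi\big)$$

over $I\phi^D+V_0$. This functional is coercive and has a positive definite Hessian, even for $\lambda=0$. Its minimiser defines a state that depends continuously on $\mathbf w$.

Let $\mathcal G(\mathbf w)$ be the residual of (2.7) at this state. By (4.1) and (4.3),

$$\Delta t\,\langle\mathcal G(\mathbf w),\mathbf w\rangle\ge\tfrac12\mathbb E+c_1\Delta t\big(\|\alpha\|_2^2+\|\beta\|_2^2\big)-\mathbb E^{n-1}-c_2T.$$

On the set where $\langle\mathcal G(\mathbf w),\mathbf w\rangle\le0$, the quantities $N,P,\alpha,\beta$ are therefore bounded above, with constants that may now depend on the discretisation. We show that this set is bounded.

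Let $i,j$ be neighbours and suppose that $(u_i,v_i,\phi_i)$ is bounded. If $\phi_j\ge\phi_i$, then (2.6) bounds $u_j$. The upper bound on $N_j$ then bounds $\phi_j$, and (2.6) for the holes bounds $v_j$. If $\phi_j\le\phi_i$, exchange the two species. Starting from a Dirichlet node, the bounds reach every node.

Thus $\langle\mathcal G(\mathbf w),\mathbf w\rangle>0$ for large $\mathbf w$, and Brouwer's theorem gives a zero of $\mathcal G$. This proves Theorem 1. ∎

### 4.3 Convergence

Conditions at a fixed time pass to the time-dependent limit through the following lemma. It is a form of the multivalued Fatou lemma (compare [1]), and it is proved in Appendix B.

**Lemma 2.** *Let $f_k\rightharpoonup f$ in $L^2(0,T;\mathsf H)$, where $\mathsf H$ is a separable Hilbert space. For almost every $t$, the set $\mathcal L(t)$ of weak limits of subsequences of $f_k(t)$ is nonempty, and $f(t)$ lies in its closed convex hull.*

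*Proof of Theorem 2.* By (2.8), we may assume that $(A_k,B_k)\rightharpoonup(A,B)$. For $\xi\in\mathcal C^\infty_D$, the scheme gives

$$\Big|\int_\Omega(N_k(t)-N_k(t'))I\xi\Big|\le c_\xi\big(|t-t'|+\Delta t_k\big)^{1/2}.$$

The densities are equi-integrable, uniformly in $t$. By the Arzelà–Ascoli theorem, a subsequence satisfies $N_k(t)\rightharpoonup N(t)$ in $L^1(\Omega)$ for every $t$, with $N$ weakly continuous. The same holds for $P$.

Fix $b>0$. For each $t>0$, Proposition 1 shows that

$$\mathbf 1_{\{\|(A_k,B_k)(t)\|_2\le b\}}\big(\|N_k(t)-N(t)\|_1+\|m_k^N(t)-N(t)\|_1\big)\to0.$$

The excluded times have measure $\lesssim b^{-2}$, and the $L^1$ norms are uniformly bounded. Hence $N_k$ and $m_k^N$ converge to $N$ in $L^1((0,T)\times\Omega)$, and similarly for the holes.

It follows that $\sqrt{m_k^N}\to\sqrt N$ in $L^2$, which gives the weak convergence of the currents. By Vitali's theorem, $R(N_k,P_k)\to R(N,P)$ in $L^1$. Testing (2.7) with $I\xi$ and using (2.3) yields (2.9).

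Finally, fix $t$. Given $N(t)$ and $P(t)$, the pairs satisfying $(S_\lambda)$ form a closed affine subset of $L^2(\Omega)^{2d}$. By Proposition 1, this subset contains every weak limit of a subsequence of $(A_k,B_k)(t)$. By Lemma 2, it contains $(A,B)(t)$ for almost every $t$. ∎

## 5 Analysis of the limit at junctions

In this section $\lambda=0$, and we write $s=\log(NP)$.

### 5.1 Absence of vacuum

The following weak form of Hopf's lemma is proved in Appendix A.

**Lemma 3.** *Let $O$ be a bounded Lipschitz domain and $\Lambda(x)$ a bounded, uniformly elliptic tensor. Let $P\ge0$ be weakly continuous in $L^1(O)$, with $P(0)$ bounded away from zero. Assume that*

$$\partial_tP=\operatorname{div}\big(\Lambda(\nabla P+PE)\big)-R$$

*in distributions, where $R\in L^1$, $R\le r_0P$, and $|\nabla\sqrt P|+(1+\sqrt P)|E|\in L^2((0,T)\times O)$. Then, for almost every $t$:*

*(a) $\log P(t)\in H^1_{loc}(O)$;*

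*(b) if $\eta\in H^1(O)\cap L^\infty(O)$ and $\eta\sqrt{P(t)}=0$ on $\partial O$, then $\eta=0$ on $\partial O$.*

Let $O\subset\Omega$ be a Lipschitz domain on which $C$ is Lipschitz and $C\ge c>0$. There $P$ is a Lipschitz function of $(C,z)$, and $N=P+C\ge c$. By (2.10),

$$N\nabla P+P\nabla N=P\sqrt N\,A+N\sqrt P\,B.$$

This identity also holds on $\{z=0\}$, where both sides vanish. Since $\nabla N=\nabla P+\nabla C$, it gives $|\nabla\sqrt P|\lesssim1+|A|+|B|$. It also gives

$$\sqrt P\,B=\nabla P+PE,\qquad E=\frac{\nabla N}N-\frac A{\sqrt N},\qquad(1+\sqrt P)|E|\lesssim1+|A|+|B|.$$

Moreover $R\le r_0P$, so Lemma 3 applies to the minority density $P$. Where $C\le-c$, it applies to $N$. Taking balls for $O$ proves Theorem 3(i).

### 5.2 The junction law

Let the device be abrupt. Put $\iota_l=0$ for n-type regions and $\iota_l=1$ for p-type regions. Fix a time at which Lemma 2 applies and the conclusions of Lemma 3 hold in every region. In particular, $s\in H^1_{loc}(\Omega_l)$.

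Let $(A,B)$ first denote a weak limit of a subsequence of $(A_k,B_k)(t)$, and let $\Psi_\kappa$ be given by Proposition 1. Define $W\in L^2(\Omega)^d$ by $W=A/\sqrt N$ in n-type regions and $W=-B/\sqrt P$ in p-type regions.

**Potentials in each region.** In $\Omega_l$, the function $\Theta_\kappa=\Psi_\kappa e^{-(1/2+\mathrm i\kappa\iota_l)s}$ has modulus one. By (3.1) and the chain rule along almost every line,

$$\nabla\Theta_\kappa=\mathrm i\kappa\Theta_\kappa W .$$

Along a sequence $\kappa\to0$, $\Theta_\kappa$ thus tends in $H^1(\Omega_l)$ to a constant $c$ of modulus one. Then $\nabla\Theta_\kappa/(\mathrm i\kappa c)\to W$ in $L^2$, so $W=\nabla w_l$ for some real $w_l\in H^1(\Omega_l)$.

The function $\Theta_\kappa e^{-\mathrm i\kappa w_l}$ has zero gradient. With $u_l=w_l+\iota_ls$, we obtain constants $c_{l,\kappa}$ such that

$$\Psi_\kappa=c_{l,\kappa}\,z\,e^{\mathrm i\kappa u_l}\quad\text{in }\Omega_l.\tag{5.1}$$

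The traces satisfy the same identity wherever $z>0$.

**Interfaces.** Let $\Sigma_{ll'}$ have positive measure. Let $\xi$ be a smooth cutoff near one of its points, with support meeting neither a third region nor $\partial\Omega$. Lemma 3(b) with $\eta=\xi$ shows that $\Sigma_{ll'}\cap\{z>0\}$ has positive measure.

The function $\Psi_\kappa$ does not jump across $\Sigma_{ll'}$. On $\Sigma_{ll'}\cap\{z>0\}$, (5.1) therefore gives

$$e^{\mathrm i\kappa(u_l-u_{l'})}=c_{l',\kappa}/c_{l,\kappa}\qquad\text{for all }\kappa=1/n .$$

Hence $u_l-u_{l'}$ equals a constant $d_{ll'}$ on this set. Likewise, $u_l-u^D$ is constant on $\partial\Omega_l\cap\Gamma^D$.

Extend $w_{l'}$ to $H^1(\Omega)$. We now remove the restriction to $\{z>0\}$ by applying Lemma 3(b) in $\Omega_l$.

- If the two regions have the same type, take $\eta=\xi\min(1,|w_l-w_{l'}-d_{ll'}|)$. This shows that $w_l-w_{l'}=d_{ll'}$ almost everywhere on $\Sigma_{ll'}$.
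- If $\Omega_l$ is of n-type and $\Omega_{l'}$ of p-type, take
$$\eta=\xi\Big(\min\big(1,e^{(w_l-w_{l'}-d_{ll'})/2}\big)-\min(1,z)\Big).$$
This function lies in $H^1$ by (2.10). Its trace vanishes where $z>0$, and hence everywhere. Therefore $z>0$ almost everywhere on $\Sigma_{ll'}$.

**Normalisation.** Form the graph whose vertices are the regions and $\Gamma^D$, with an edge for each common boundary of positive measure. This graph is connected. Add constants to the $w_l$ so that the constant jumps vanish on a spanning tree. Then all $c_{l,\kappa}$ equal $1$. Any other constant jump $d$ satisfies $e^{\mathrm id/n}=1$ for all $n$, so it vanishes too.

We have found a piecewise $H^1$ function $w$ with $\nabla w=W$ and the following traces:

- it equals $u^D$ or $-v^D$ on $\Gamma^D$, according to the type of the region;
- it does not jump between regions of the same type;
- $w|_{\text{n side}}-w|_{\text{p side}}=s$ on the p-n junctions.

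These trace conditions depend only on $z$, and any two functions satisfying them differ by an element of $H^1_D$. The admissible fields $W$ thus form a closed affine set. By Lemma 2, the same conclusion holds for the limit $(A,B)(t)$ of Theorem 2. Setting $u=w+\iota_ls$ and $v=s-u$ in $\Omega_l$ proves Theorem 3(ii). ∎

### 5.3 Comparison with a regular solution

We use the relative entropy method, as in [8]. The new point is the treatment of the junction terms.

**Entropy inequality.** Let $\mathcal E=\int_\Omega\big(H(N|N^D)+H(P|P^D)\big)$. Passing to the limit in the sum of (4.2) gives

$$\mathcal E(t)+\int_0^t\!\!\int_\Omega\Big(\Lambda_NA\cdot(A-\sqrt N\nabla u^D)+\Lambda_PB\cdot(B-\sqrt P\nabla v^D)+R\,(s-u^D-v^D)\Big)\le\mathcal E(0).\tag{5.2}$$

Indeed, $\mathbb E^0\to\mathcal E(0)$, the terms containing $u^D$ and $v^D$ converge by (2.3), and Fatou's lemma applies to $R\log(NP)$. In the hybrid case, the quadratic terms are weakly lower semicontinuous.

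In the two-point case, let $S_k=d\,\nu\otimes\nu$ on blocks with two nodes and $S_k=0$ elsewhere. Lemma 1, applied to affine functions, shows that $S_k$ converges weakly-* to the identity. Lower semicontinuity then follows from $\frac1d|A_k|^2\ge2A_k\cdot A-S_kA\cdot A$.

**Relative entropy.** Bars refer to the regular solution, on which constants may now depend. Set

$$\mathcal H=\int_\Omega\big(H(N|\bar N)+H(P|\bar P)\big),\qquad\hat A=A-\sqrt N\nabla\bar u,\qquad\hat B=B-\sqrt P\nabla\bar v,$$

and $\mathcal D=\|\hat A\|_2^2+\|\hat B\|_2^2$. Let $j_N=\bar N\Lambda_N\nabla\bar u$ and $j_P=\bar P\Lambda_P\nabla\bar v$. The total current $j=j_N-j_P$ is bounded and orthogonal to $\nabla W^{1,1}_D$.

By approximation, the continuity equations may be tested with the Lipschitz functions $\bar u-u^D$ and $\bar v-v^D$. Subtract the result from (5.2) and use $N-\bar N=P-\bar P$. This gives

$$\mathcal H(t)+c\int_0^t\mathcal D\le-\int_0^t\!\!\int_\Omega\Big(\frac{\sqrt N}{\bar N}j_N\cdot\hat A+\frac{\sqrt P}{\bar P}j_P\cdot\hat B+R\,(s-\bar s)+(N-\bar N)\partial_t\bar s\Big).\tag{5.3}$$

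Put $y=z/\bar z$, $\tau=2(y-1)\in W^{1,1}_D$ and $\hat w=w-\bar w$. Let $e=|\sqrt N-\sqrt{\bar N}|+|\sqrt P-\sqrt{\bar P}|$. Then

$$\int_\Omega e^2\lesssim\mathcal H,\qquad|\sqrt y-1|\lesssim e,\qquad|y-1|\lesssim e\sqrt{\max(N,P)}.$$

In $\Omega_l$ we have

$$\nabla\tau=y\Big(\frac{\hat A}{\sqrt N}+\frac{\hat B}{\sqrt P}\Big),\qquad y\frac{\hat A}{\sqrt N}=\nabla(\hat w+\iota_l\tau)+(y-1)\nabla\hat w .$$

Also $|\sqrt N/\bar N-y/\sqrt N|\lesssim e$, and likewise for $P$. The first two integrands in (5.3) therefore sum to

$$j_P\cdot\nabla\tau+j\cdot\nabla(\hat w+\iota_l\tau)+O\big(e(|\hat A|+|\hat B|)\big).$$

**Terms of order zero.** The equation for $\bar P$ gives $\int j_P\cdot\nabla\tau=-\int(\partial_t\bar N+\bar R)\tau$. We claim that

$$(\partial_t\bar N+\bar R)\tau-R\,(s-\bar s)-(N-\bar N)\partial_t\bar s\lesssim(\sqrt y-1)^2.$$

For $y$ in a compact subset of $(0,\infty)$, this follows from Taylor's formula. Indeed, $s-\bar s=2\log y$, $R$ is locally Lipschitz, and $N$ is a smooth function of $s$ at fixed $x$ by (1.2). For very small or very large $y$, we have $R\,(s-\bar s)\ge0$, and the other terms are $O(1+y)$.

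**Junction terms.** It remains to estimate

$$Z=\sum_l\int_{\Omega_l}j\cdot\nabla(\hat w+\iota_l\tau).$$

Let $\Sigma$ be the union of the p-n junctions, and let $\vartheta=\max(\sqrt y,\frac12)-1$. Where $y\ge\frac14$, both $N$ and $P$ are comparable to $z$. Thus $|\nabla\vartheta|\lesssim|\hat A|+|\hat B|$. The trace inequality gives, for any $\varepsilon>0$,

$$b^2:=\|\vartheta\|_{L^2(\Sigma)}^2\le\varepsilon\mathcal D+c_\varepsilon\mathcal H.\tag{5.4}$$

We claim that $|Z|\lesssim b(b+\sqrt{\mathcal D})$. The Cauchy–Schwarz inequality gives $|Z|\lesssim\sqrt{\mathcal D}$, so it suffices to consider small $b$.

The function $\hat w+\iota_l\tau$ vanishes on $\Gamma^D$ and jumps only across $\Sigma$, by $2(\log y-y+1)$. Subtracting a piecewise $W^{1,1}$ lifting of this jump, given by Gagliardo's trace theorem, leaves an element of $W^{1,1}_D$. Therefore

$$|Z|\lesssim\int_\Sigma(y-1-\log y)\lesssim b^2+b\,\|\log y\|_{L^2(\Sigma)}.$$

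By (2.12), $2\log y$ is the jump of $\hat w$. On each junction it thus lies within $c\sqrt{\mathcal D}$ of a constant in $L^2$. For small $b$, we have $|\vartheta|\le\frac14$ on at least half of each junction, and there $|\log y|\lesssim|\vartheta|$. The constant is therefore $O(b+\sqrt{\mathcal D})$, which proves the claim.

Combining these estimates with (5.3) and (5.4) gives $\mathcal H(t)\lesssim\int_0^t\mathcal H$. Hence $\mathcal H=0$, and Theorem 3(iii) follows. ∎

## 6 Conclusion

We have proved that the implicit Scharfetter–Gummel scheme and a mass-lumped nonlinear HFV scheme converge with no condition linking the mesh size, the time step and the Debye length. The doping and the applied voltage are arbitrary, and the hybrid scheme also allows a magnetic field and general meshes. In the quasi-neutral regime, both schemes recover Shockley's law without resolving or fitting the junctions.

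The result has several limits. It gives no rate, and in the absence of uniqueness the convergence holds along subsequences. The initial data are neutral. Estimate (3.4) uses Boltzmann statistics and the control of the face densities. General statistics, and the scheme of [17] with no mass on the faces, are therefore not covered.

## Appendix A. Positivity of the minority density

We prove Lemma 3 by a variant of Moser's logarithmic estimate.

Choose $f_0\in\mathcal C_c^\infty(O)$ with $f_0\ge0$ and $f_0\not\equiv0$. Let $q\in H^1_0(O)$ solve $-\operatorname{div}(\Lambda\nabla q)=f_0$. This function is continuous on $\overline O$ and positive in $O$ [12, Chapter 8]. Thus $f_0\lesssim q$, and after scaling we may assume $q\le1$.

For $\varepsilon>0$, set

$$\chi=\min(q/\varepsilon,1),\qquad\chi'=\varepsilon^{-1}\mathbf 1_{\{q<\varepsilon\}},\qquad d\mu_\varepsilon=\chi'\,\Lambda\nabla q\cdot\nabla q\,dx .$$

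Testing the equation for $q$ with $\chi\psi$ gives, for $\psi\in H^1\cap L^\infty$,

$$\int\psi\,d\mu_\varepsilon+\int\chi\Lambda\nabla q\cdot\nabla\psi=\int f_0\chi\psi.\tag{A.1}$$

In particular, the mass of $\mu_\varepsilon$ is bounded independently of $\varepsilon$.

**A logarithmic estimate.** For $\delta>0$, let

$$\ell=\log_+\frac q{P+\delta},\qquad\mathcal F=\int\chi q\,(e^{-\ell}-1+\ell),\qquad E_\delta=\frac{PE}{P+\delta}.$$

Testing the equation for $P$ with $\chi(1-e^\ell)$ gives

$$\mathcal F'=\int\Lambda(\nabla q-q\nabla\ell+qE_\delta)\cdot\big(\chi\nabla\ell+\chi'(1-e^{-\ell})\nabla q\big)+\int R\chi(e^\ell-1).\tag{A.2}$$

To justify this, mollify the equation in space, and let $\tilde P$ and $\tilde J$ be the mollified density and flux. The test function built from $\tilde P$ is supported in the compact set $\{q\ge\delta\}$, and it vanishes where $\tilde P\ge1$. By the Cauchy–Schwarz inequality, $|\nabla\tilde P|^2+|\tilde J|^2$ is bounded by $c\tilde P$ times the mollification of $|\nabla\sqrt P|^2+P|E|^2\in L^1$. The generalised dominated convergence theorem then yields (A.2), integrated in time.

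Use (A.1) with $\psi=\ell$ to rewrite $\int\chi\Lambda\nabla q\cdot\nabla\ell$. For the remaining terms, note that

$$q\chi'=\sqrt{\chi q}\sqrt{\chi'},\qquad R\,(e^\ell-1)\le r_0q,\qquad\int f_0\chi\ell\lesssim1+\mathcal F.$$

Young's inequality gives

$$\mathcal F'+c\int\chi q|\nabla\ell|^2+\int\ell\,d\mu_\varepsilon\lesssim1+\mathcal F+\|E\|_2^2,$$

uniformly in $\varepsilon$ and $\delta$. The initial value $\mathcal F(0)$ is uniformly bounded.

Apply Gronwall's lemma and let $\delta\to0$. From now on $\ell=\log_+(q/P)$, and

$$\ell\in L^2(0,T;H^1_{loc}(O)),\qquad\sup_\varepsilon\int_0^T\!\!\int\ell\,d\mu_\varepsilon\,dt<\infty .$$

Since $\log P=\log\max(P,q)-\ell$, assertion (a) follows.

**The boundary property.** By Fatou's lemma, for almost every $t$ there is a sequence $\varepsilon\to0$ along which $\int\ell\,d\mu_\varepsilon$ stays bounded. Fix such a time, with $\sqrt P\in H^1(O)$, and let $\eta$ be as in (b).

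The function $\psi=\eta\min(\sqrt P,1)$ lies in $H^1_0(O)$. Testing the equation for $q$ with $\psi^2/(q+\delta)$ and letting $\delta\to0$ gives Hardy's inequality

$$\int\psi^2|\nabla q|^2/q^2\lesssim\int|\nabla\psi|^2 .$$

Since $\eta^2e^{-\ell}\le\psi^2/q$, it follows that

$$\int\eta^2e^{-\ell}\,d\mu_\varepsilon\lesssim\int_{\{q<\varepsilon\}}\psi^2\frac{|\nabla q|^2}{q^2}\longrightarrow0.$$

For every $M>0$ we have $\eta^2\le e^M\eta^2e^{-\ell}+\|\eta\|_\infty^2\,\ell/M$. Hence $\int\eta^2d\mu_\varepsilon\to0$ along the chosen sequence.

Let $g\in\eta^2+H^1_0(O)$ solve $\operatorname{div}(\Lambda^{\mathsf T}\nabla g)=0$. By the weak maximum principle, $g\ge0$. Passing to the limit in (A.1) gives

$$0=\int f_0\eta^2-\int\Lambda\nabla q\cdot\nabla(\eta^2)=\int f_0\,g .$$

By Harnack's inequality, $g\equiv0$. Thus $\eta$ has zero trace, which proves (b). ∎

## Appendix B. Weak limits and cluster points

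We prove Lemma 2. For an integer $b$, let $\chi_k^b=\mathbf 1_{\{\|f_k\|\le b\}}$. After a diagonal extraction, $(\chi_k^bf_k,\chi_k^b)\rightharpoonup(f^b,\chi^b)$ in $L^2$ for every $b$.

By Chebyshev's inequality, $\|f-f^b\|_{L^1}+\|1-\chi^b\|_{L^1}=O(1/b)$. Thus $(f^b,\chi^b)\to(f,1)$ almost everywhere along $b=2^n$.

By Mazur's lemma, for almost every $t$ and every $b$, the pair $(f^b,\chi^b)(t)$ is a limit of convex combinations of the pairs $(\chi_k^bf_k,\chi_k^b)(t)$ with arbitrarily large indices. By Fatou's lemma, $\mathcal L(t)$ is nonempty for almost every $t$.

Fix a time with these properties, and suppose that $\langle e,\cdot\rangle\le c$ on $\mathcal L(t)$ for some $e\in\mathsf H$ and $c\in\mathbb R$. Weak compactness of balls gives

$$\limsup_k\chi_k^b(t)\big(\langle e,f_k(t)\rangle-c\big)\le0 .$$

Hence $\langle e,f^b(t)\rangle\le c\,\chi^b(t)$. Letting $b\to\infty$ gives $\langle e,f(t)\rangle\le c$, and the Hahn–Banach theorem concludes the proof. ∎
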